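# The minimum spanning tree of a complete bipartite graph by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovchegov, Otto and Yambartsev found the limiting mean length of the minimum spanning tree of an unbalanced complete bipartite graph with uniform edge weights. We give a one-page elementary proof, under a weaker hypothesis on the part sizes. We write the length as a weighted sum of the lifetimes of the clusters in Kruskal's algorithm. Clusters of equal size are disjoint, and it follows that those of size $k$ contribute $O(k^{-2})$, uniformly in the size of the graph. The limit can therefore be taken one cluster size at a time. We also give short proofs of the accompanying results on the cross-multiplicative coagulation equations.

## 1. Introduction

Give the edges of $K_{a,b}$ independent weights, uniform on $[0,1]$. Let $L_{a,b}$ be the total weight of the minimum spanning tree.

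**Theorem 1.** *If $a,b\to\infty$ and $a/b\to\gamma\in(0,\infty)$, then*
$$
\mathbb E L_{a,b}\longrightarrow \gamma+\frac1\gamma+\sum_{i,j\ge1}\frac{(i+j-1)!}{i!\,j!}\,\frac{\gamma^{i}\,i^{\,j-1}j^{\,i-1}}{(i+\gamma j)^{i+j}}.
$$

This is the main theorem of Kovchegov, Otto and Yambartsev [KOY, Theorem 4.3]. They assume $a=\alpha n+o(\sqrt n)$ and $b=\beta n+o(\sqrt n)$, with $\gamma=\alpha/\beta$.

### Earlier results and proofs

Frieze [F] proved that the corresponding limit for $K_n$ is $\zeta(3)$, and Frieze and McDiarmid [FM] obtained $2\zeta(3)$ for $K_{n,n}$. Beveridge, Frieze and McDiarmid [BFM] treated regular graphs with an expansion property.

The usual starting point is to integrate over $p$ the number of components formed by the edges of weight at most $p$ [AB, J]. Small tree components give the limit. Most of the work goes into controlling large components and large values of $p$.

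* The proof in [KOY] splits the integral into five terms, using cutoffs in both time and size. It needs Kurtz's hydrodynamic limit theorem, a fourth-moment fluctuation bound, and an analysis of how large clusters absorb one another. It then solves a system of coagulation equations using a two-variable Abel identity.
* Kovchegov and Otto [KO] extend the formula to any number of vertex types and solve the equations combinatorially. They pass to the spanning tree by the method of [KOY].
* Hladký and Viswanathan [HV] prove convergence in probability for a much larger class of dense graphs. They use a branching-process approximation, a connectivity estimate and a sprinkling argument.

### What is new

The contribution is the proof. We write $\mathbb E L_{a,b}$ exactly as a sum $\sum_k\ell_k$ over cluster sizes and show that
$$
0\le \ell_k\le \frac{1+a/b+b/a}{k^2}\qquad\text{for all }a,b,k\ge1. \tag{1}
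$$
This one inequality replaces all the estimates for large components and large times. The proof uses no cutoff, hydrodynamic limit, concentration bound, sprinkling or branching process. It needs no information about the giant component or the connectivity threshold. Its only inputs from graph theory are Kruskal's algorithm and the number of spanning trees of $K_{i,j}$.

Several ingredients have precedents. Bounding the number of large clusters by dividing the total mass by their size occurs in [AB] and [KOY]. The beta integral in Step 3 is standard; see [CFIJS]. The closest relative of Steps 1 and 2 is an identity of Gupta [G] for $K_n$ with exponential weights: $n\,\mathbb E L=\mathbb E\sum_C|C|^{-1}$, where $C$ runs over all clusters except the last. He uses it to prove correlation inequalities and quotes the $\zeta(3)$ limit from earlier work. To my knowledge, the bound (1) and the resulting proof of the limit are new.

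## 2. Proof of Theorem 1

Let $\tau_{ij}$ be the number of spanning trees of $K_{i,j}$. Clearly $\tau_{10}=\tau_{01}=1$, and $\tau_{i0}=\tau_{0i}=0$ for $i\ge2$. The remaining values are classical [A]:
$$
\tau_{ij}=i^{\,j-1}j^{\,i-1}\qquad(i,j\ge1). \tag{2}
$$
Indeed, the nonzero Laplacian eigenvalues of $K_{i,j}$ are $i$, $j$ and $i+j$, taken $j-1$ times, $i-1$ times and once. By the matrix-tree theorem, $\tau_{ij}$ is their product divided by $i+j$.

Put $N=a+b$. Let $G_p$ be the spanning subgraph of $K_{a,b}$ formed by the edges of weight at most $p$. The *lifetime* of a nonempty vertex set $S$ is
$$
T_S=\int_0^1\mathbf 1\{S\text{ is the vertex set of a component of }G_p\}\,dp .
$$
We say that $S$ has *type* $(i,j)$ if it has $i$ vertices in the first part and $j$ in the second. It then has size $k=i+j$, and the number of edges leaving it is
$$
d=i(b-j)+j(a-i).
$$

### Step 1. An exact formula

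Suppose $G_p$ has $\kappa_p$ components. By Kruskal's algorithm, exactly $\kappa_p-1$ edges of the minimum spanning tree have weight greater than $p$. Hence $L_{a,b}=\int_0^1(\kappa_p-1)\,dp$.

The sizes of the components $C$ of $G_p$ add up to $N$, so $\kappa_p-1=\sum_C(1-|C|/N)$. Integrating and taking expectations gives
$$
\mathbb E L_{a,b}=\sum_{k\ge1}\ell_k,\qquad \ell_k=\frac{N-k}{N}\sum_{|S|=k}\mathbb E T_S . \tag{3}
$$
Note that $\ell_k=0$ for $k\ge N$.

### Step 2. The bound (1)

Let $|S|=k$ with $1\le k<N$. We make three observations.

*A cluster with a large boundary is short-lived.* Let $B$ be the first $p$ at which the induced graph $G_p[S]$ is connected, with $B=1$ if there is no such $p$. Let $D$ be the least weight of an edge leaving $S$. Then $T_S=(D-B)^+$. The variables $B$ and $D$ depend on disjoint sets of edges, so they are independent, and $\mathbb P(D>p)=(1-p)^d$. Therefore
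$$
\mathbb E T_S=\mathbb E\int_B^1(1-p)^d\,dp=\frac{\mathbb E(1-B)^{d+1}}{d+1}\le\frac{\mathbb E(1-B)^{d}}{d}=\frac{\mathbb P(T_S>0)}{d}.
$$

*Boundaries are large.* Put $i'=a-i$ and $j'=b-j$, so that $d=ij'+i'j$. Then $ad\ge i'(ij')+i(i'j)=b\,ii'$, and symmetrically $bd\ge a\,jj'$. With $\Lambda=1+a/b+b/a$, this gives
$$
k(N-k)=d+ii'+jj'\le\Lambda d .
$$

*Few clusters of size $k$ ever appear.* Components only merge as $p$ grows, so any two sets with positive lifetimes are nested or disjoint. Distinct such sets of the same size are therefore disjoint, and
$$
\sum_{|S|=k}\mathbb P(T_S>0)\le \frac Nk .
$$

Together these prove (1):
$$
\ell_k\le\frac{N-k}{N}\cdot\frac{\Lambda}{k(N-k)}\cdot\frac Nk=\frac{\Lambda}{k^2}.
$$

### Step 3. The limit of each term

Fix a type $(i,j)$, put $k=i+j$, and let $S$ have this type. Then
$$
\tau_{ij}\,p^{k-1}(1-p)^{ij}\le\mathbb P(G_p[S]\text{ is connected})\le\tau_{ij}\,p^{k-1}.
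$$
The upper bound is the union bound over spanning trees. The lower bound counts only the outcomes in which $G_p[S]$ is itself a tree.

Multiply by $(1-p)^d$, the probability that no edge of $G_p$ leaves $S$, and integrate. This gives $\tau_{ij}J(d+ij)\le\mathbb E T_S\le\tau_{ij}J(d)$, where
$$
J(m)=\int_0^1p^{k-1}(1-p)^m\,dp=\frac{(k-1)!}{(m+1)\cdots(m+k)} .
$$
Both $d$ and $d+ij$ are asymptotic to $(i+\gamma j)b$. The number of sets of type $(i,j)$ is $\binom ai\binom bj\sim\gamma^ib^k/(i!\,j!)$. So for each fixed $k$,
$$
\ell_k\longrightarrow\sum_{i+j=k}\frac{(k-1)!}{i!\,j!}\,\frac{\gamma^i\,\tau_{ij}}{(i+\gamma j)^k}. \tag{4}
$$

Since $\Lambda$ stays bounded, (1) and dominated convergence allow us to pass to the limit term by term in (3). The types $(1,0)$ and $(0,1)$ contribute $\gamma$ and $1/\gamma$. By (2), the other types contribute the series in Theorem 1. ∎

**Remark.** Each of the $k^{k-2}$ labelled trees on $k$ vertices has exactly two proper 2-colourings, so $\sum_{i+j=k}\binom ki\tau_{ij}=2k^{k-2}$. For $\gamma=1$, the right side of (4) is thus $2/k^3$, and we recover the limit $2\zeta(3)$ of [FM]. The same three steps also prove Frieze's theorem. In $K_N$ we have $d=k(N-k)$, so $\ell_k\le k^{-2}$, and Cayley's formula gives $\ell_k\to k^{-3}$.

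## 3. The coagulation equations

The proof of Theorem 1 is complete. For completeness, we also prove the other principal statements of [KOY], namely Theorem 3.2, Theorem 4.2 and Corollary 3.7 there. We neither use nor reprove their hydrodynamic limit.

Fix $\alpha,\beta>0$. All index pairs below lie in $\mathbb Z_{\ge0}^2\setminus\{(0,0)\}$. The modified Smoluchowski system with cross-multiplicative kernel is
$$
\dot c_{ij}=-(\beta i+\alpha j)\,c_{ij}+\frac12\sum_{(r,s)+(r',s')=(i,j)}(rs'+sr')\,c_{rs}\,c_{r's'}. \tag{5}
$$
The initial values are $c_{10}(0)=\alpha$, $c_{01}(0)=\beta$, and $c_{ij}(0)=0$ otherwise. The *gelation time* is the infimum of the times at which the mass $\sum(i+j)c_{ij}(t)$ is less than $\alpha+\beta$.

**Theorem 2** ([KOY]).

(a) *The unique solution of (5) is*
$$
c_{ij}(t)=\frac{\tau_{ij}}{i!\,j!}\,\alpha^i\beta^j\,t^{i+j-1}e^{-(\beta i+\alpha j)t}. \tag{6}
$$

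(b) *If $a/n\to\alpha$ and $b/n\to\beta$ as $n\to\infty$, then $\mathbb E L_{a,b}\to\sum_{i,j}\int_0^\infty c_{ij}(t)\,dt$.*

(c) *The mass equals $\alpha+\beta$ for $t\le1/\sqrt{\alpha\beta}$ and is strictly smaller afterwards. Thus the gelation time is $1/\sqrt{\alpha\beta}$.*

The proof uses classical tree decompositions. Spanning trees are used to solve such systems in [KO], and the argument for (c) is a generating-function form of the branching-process approach of [HKS, AKOS].

*Proof.* (a) Once the functions with smaller $i+j$ are known, (5) is a scalar linear equation for $c_{ij}$. The solution is therefore unique, by induction on $i+j$.

The functions (6) have the right initial values. Substituting them into (5) reduces it to
$$
2(i+j-1)\,\tau_{ij}=\sum_{(r,s)+(r',s')=(i,j)}\binom ir\binom js(rs'+sr')\,\tau_{rs}\,\tau_{r's'} .
$$
Both sides count the spanning trees of $K_{i,j}$ with one edge marked and oriented. Indeed, deleting that edge leaves an ordered pair of trees, of types $(r,s)$ and $(r',s')$, and such a pair can be rejoined in $rs'+sr'$ ways.

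(b) Put $\gamma=\alpha/\beta$. The integral of (6) over $[0,\infty)$ is the $(i,j)$ summand in (4), so the claim is Theorem 1.

(c) Fix $t>0$ and put $u=\alpha te^{-\beta t}$ and $v=\beta te^{-\alpha t}$. Then $t\,c_{ij}(t)=\tau_{ij}u^iv^j/(i!\,j!)$. Hence
$$
X=t\sum i\,c_{ij}(t)\qquad\text{and}\qquad Y=t\sum j\,c_{ij}(t)
$$
are the exponential generating functions, evaluated at $(u,v)$, of labelled bipartite trees rooted in the first and second part respectively.

Let $X_h$ and $Y_h$ count only trees of height less than $h$, so that $X_h\uparrow X$ and $Y_h\uparrow Y$. A rooted tree consists of a root and a set of trees rooted in the other part. Thus
$$
X_0=Y_0=0,\qquad X_{h+1}=ue^{Y_h},\qquad Y_{h+1}=ve^{X_h}.
$$
By induction, $(X_h,Y_h)$ is bounded coordinatewise by every nonnegative solution of $x=ue^y$, $y=ve^x$. One such solution is $(\alpha t,\beta t)$. So $(X,Y)$ is finite and is the least nonnegative solution. Equivalently, $Y=ve^X$, and $X$ is the least nonnegative zero of
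$$
g(x)=u\exp(ve^x)-x .
$$
This function is strictly convex, with $g(0)>0$, $g(\alpha t)=0$ and $g'(\alpha t)=\alpha\beta t^2-1$.

If $\alpha\beta t^2\le1$, then $g>0$ on $[0,\alpha t)$, so $(X,Y)=(\alpha t,\beta t)$. If $\alpha\beta t^2>1$, then $g$ is negative just to the left of $\alpha t$, so $X<\alpha t$ and $Y<\beta t$. The mass is $(X+Y)/t$, which proves (c). ∎

**The unmodified system.** Smoluchowski's original system has $im_2+jm_1$ in place of $\beta i+\alpha j$ in (5), where $m_1$ and $m_2$ are the current masses of the two types. It has the same gelation time.

To see this, let $\tilde c$ be a nonnegative solution with the same initial values and with locally integrable masses $m_1=\sum i\,\tilde c_{ij}$ and $m_2=\sum j\,\tilde c_{ij}$. In the derivative of $\sum_{i+j\le M}i\,\tilde c_{ij}$, the gain is, by symmetry, the sum of $r(rs'+sr')\tilde c_{rs}\tilde c_{r's'}$ over $r+s+r'+s'\le M$. The loss is the same sum over the larger range $r+s\le M$. Letting $M\to\infty$ gives $m_1\le\alpha$, and likewise $m_2\le\beta$.

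The proof of (a) shows that $\tilde c_{ij}$ is given by (6) with the exponential replaced by $\exp\bigl(-\int_0^t(im_2+jm_1)\bigr)$. Hence $\tilde c_{ij}\ge c_{ij}$, and by (c) mass is conserved up to time $1/\sqrt{\alpha\beta}$. If it were conserved on a longer interval, then $\tilde c=c$ on that interval, contradicting (c).
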